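\documentclass[english,aps,onecolumn]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\title{Genuine multipartite Bell nonlocality of pure states: two copies and four levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper examines which pure states of $N$ separated systems show genuine $N$-partite Bell nonlocality in Svetlichny's original sense, where the hidden variable model allows arbitrary signaling within each of two groups of observers. It was recently found that one copy of a genuinely multipartite entangled pure state is not always enough. We prove that two copies are always enough, for every $N$ and all finite local dimensions. The nonlocality survives any nonzero detection efficiency, without a fair-sampling assumption, and any fixed amount of communication between the two groups. These results follow from a single-copy criterion: it is sufficient that the sites be connected by pairs which the other observers can project into a state of Schmidt rank at least four. We then show that the number four cannot be lowered. A random pure state of $N$ systems with four or more levels is Svetlichny nonlocal with probability one. By contrast, a random pure state of many qutrits has, with overwhelming probability, a Svetlichny model for all local measurements, as was previously known for qubits.
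\end{abstract}
\maketitle

\section{Introduction}

The correlations discussed by Einstein, Podolsky and Rosen \cite{EPR} and by Bell \cite{Bell} involve two particles. One route from there to the macroscopic regime is to increase the number $N$ of separated sites. A Bell violation among $N$ observers may however be caused by just two of them. Svetlichny therefore asked whether the correlations can be explained by dividing the observers into two groups, with locality imposed only between the groups \cite{Svetlichny}. If no mixture of such explanations works, the nonlocality is genuinely $N$-partite.

This subject has been reviewed by Teh, Rosales-Z\'arate, Drummond and Reid \cite{Teh}. Two conclusions of their review are our starting point. The first is that every entangled pure state is Bell nonlocal \cite{Gisin,PR,GG,Yu}. The second is that genuine $N$-partite nonlocality exists for arbitrarily large $N$, as shown by particular states such as the Greenberger-Horne-Zeilinger (GHZ) states. The violation of the standard inequalities is then a constant factor $\sqrt2$ \cite{CGPRS,SS}, and is lost at low detection efficiency. It is natural to ask whether genuine nonlocality belongs to \emph{every} pure state that is genuinely multipartite entangled (GME), meaning that it factorizes across no division of the sites.

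The answer depends on what the groups are allowed to do. If signaling within a group is forbidden \cite{Gallego,Bancal}, Yu and Oh proved that the answer is yes for three sites \cite{YuOh}. Contreras-Tejada, Palazuelos and de Vicente showed that $N-1$ copies suffice for $N$ sites \cite{CPV}, and Li, Scholin and Zhang have now reduced this to one copy \cite{LSZ}. For Svetlichny's own model, which is harder to exclude, the same authors found that the answer is no. For each $N\geq4$ there are GME pure states having such a model for all local measurements, and most states of many qubits are of this kind \cite{LSZ}. Positive results against Svetlichny's model concern special families, including GHZ states of qudits \cite{BBGL} and trees of Bell pairs \cite{Batle}. Many-copy activation has been studied for mixed states \cite{Miethlinger}. We know of no earlier number of copies that defeats Svetlichny's model for all GME pure states.

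Here we show that this number is two. In Section II we define the models and state a single-copy criterion, which is proved in Sections III and IV. In Section V we deduce the two-copy result, and show that it holds for arbitrarily poor detectors. In Section VI we construct hidden variable models for typical states of many qutrits. This shows that the criterion is sharp, and locates the change in the behavior of typical large systems between three and four levels per site.

A threshold at four levels was discovered in a two-party problem by de Gois, Santos and Vieira \cite{deGois}, and studied further by Castellano, Sekatski and Brunner \cite{CSB}. They showed that, starting at dimension four, quantum communication and Bell correlations cannot be simulated exactly with finitely many classical bits. We claim no novelty for that phenomenon. It does not by itself imply genuine nonlocality, because correlations that cannot be simulated across any one division may still be a mixture of terms, each simulated across a different division. We need a property that is inherited by every term of a mixture and is preserved when the terms are added. This property is derived from first principles in Section III.

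\section{Hidden variable models for multipartite systems}

\subsection{Svetlichny's hybrid model}

The sites are labelled $i=1,\dots,N$, where $N\geq2$. Observer $i$ chooses a setting $x_i$ and obtains an outcome $a_i$. A \emph{cut} divides the sites into two nonempty groups $S$ and $\bar S$. A \emph{hybrid model} has the form \cite{Svetlichny,CGPRS,SS}
\begin{equation}
P(a|x)=\sum_{S}\int P_\lambda(a_S|x_S)\,P_\lambda(a_{\bar S}|x_{\bar S})\,d\mu_S(\lambda)\,,\label{eq:hybrid}
\end{equation}
where the $\mu_S$ are positive measures of total weight one, independent of the settings. The two factors are arbitrary conditional probabilities, so that an outcome may depend on all the settings in its own group. We call a state \emph{Svetlichny nonlocal} if finitely many local measurements give probabilities not of the form (\ref{eq:hybrid}). Such a state also excludes the more restricted models of Refs.~\cite{Gallego,Bancal}.

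\subsection{Bell inequalities for coincidences}

Consider a pure state $|\psi\rangle$ in $\mathbb C^{d_1}\otimes\dots\otimes\mathbb C^{d_N}$. We label a setting by a nonzero vector $x_i\in\mathbb C^{d_i}$. The measurement has two outcomes, and gives a ``click'' if the system is found along the complex conjugate of $x_i$. The quantum prediction for a click at all $N$ sites is
\begin{equation}
P_\psi(x)=\frac{|\Phi(x)|^2}{\prod_i|x_i|^2}\,,\qquad \Phi(x)=\sum_{k_1,\dots,k_N}\psi_{k_1\dots k_N}\,x_1^{k_1}\cdots x_N^{k_N}\,,\label{eq:amp}
\end{equation}
where superscripts label components. In a hybrid model the same coincidence probability is
\begin{equation}
P(x)=\sum_S\int f_\lambda(x_S)\,g_\lambda(x_{\bar S})\,d\mu_S(\lambda)\,,\qquad 0\leq f_\lambda,g_\lambda\leq1\,.\label{eq:click}
\end{equation}
For a finite set of settings $X=X_1\times\dots\times X_N$, let $\mathcal K(X)$ be the set of all functions (\ref{eq:click}) on $X$. It is a polytope containing zero, whose vertices are products $fg$ with $f$ and $g$ taking the values $0$ and $1$. Inequalities for polytopes of this type are familiar from two-party studies of detection efficiency \cite{Massar,LLR}.

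Now select two sites $i$ and $j$, and write $z$ for the settings at the other sites. Then
\begin{equation}
\Phi(x)=x_i^{T}M_{ij}(z)\,x_j\,,\qquad n_{ij}\equiv\max_z\,\mathrm{rank}\,M_{ij}(z)\,.\label{eq:rank}
\end{equation}
Thus $n_{ij}$ is the largest Schmidt rank in which the pair can be left when all the other observers obtain a click. Our criterion is the following.

\medskip\noindent\textbf{Result 1.} \emph{Suppose that every cut separates some pair of sites with $n_{ij}\geq4$. Then for every $R>0$ there are a finite set of settings $X$ and real coefficients $\beta(x)$ such that}
\begin{equation}
\mathcal B(P)\equiv\sum_{x\in X}\beta(x)P(x)\leq1\quad\text{\emph{for all }}P\in\mathcal K(X)\,,\qquad\text{\emph{whereas}}\quad\mathcal B(P_\psi)>R\,.\label{eq:bell}
\end{equation}

Taking $R=1$ shows that $|\psi\rangle$ is Svetlichny nonlocal. The proof looks at settings for which a coincidence is almost forbidden. Averaged over these settings, the quantum probability vanishes quadratically in $\Phi$. We will see that each term of a hybrid model has to vanish faster.

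\section{Correlations near a zero of the coincidence probability}

In what follows, integrals over complex variables use Lebesgue measure, and response functions are jointly measurable in $\lambda$ and the settings.

\subsection{A restriction on product models}

We first treat a standard form of the amplitude,
\begin{equation}
w=s+t+p\cdot q\,,\qquad s,t\in\mathbb C\,,\quad p,q\in\mathbb C^2\,,\label{eq:w}
\end{equation}
where $p\cdot q=p_1q_1+p_2q_2$. One observer controls $(s,p)$ and the other controls $(t,q)$.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $F=\int f_\lambda(s,p)g_\lambda(t,q)\,d\mu(\lambda)$, where $\mu$ is a finite positive measure, $0\leq f_\lambda,g_\lambda\leq1$, and all these functions vanish outside a fixed bounded set. If $F\leq C|w|^2$ almost everywhere, then}
\begin{equation}
I(r)\equiv\int_{|w|<r}F\,ds\,dp\,dt\,dq=o(r^4)\qquad\text{\emph{as }}r\to0\,.\label{eq:I}
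\end{equation}

The bound $I(r)=O(r^4)$ is immediate, since the region has volume $O(r^2)$ within the support of $F$. To improve it, we integrate the second response over the settings for which $w=0$:
\begin{equation}
G_\lambda(s,p)=\int g_\lambda(-s-p\cdot q,\,q)\,dq\,.
\end{equation}
This function is bounded and nonnegative. Let $\mathcal A_r$ denote the average over a disc of radius $r$ in the variable $s$, and let $\langle\cdot,\cdot\rangle$ be the $L^2$ inner product in $(s,p)$. Using $w$ in place of $t$ as an integration variable gives
\begin{equation}
I(r)=\pi r^2\int\langle f_\lambda,\mathcal A_rG_\lambda\rangle\,d\mu(\lambda)\,.\label{eq:Ir}
\end{equation}

The essential point is that $G_\lambda$ has two derivatives in $s$, however irregular $g_\lambda$ may be. Let a tilde denote the Fourier transform in the first argument, with kernel $e^{-i\mathrm{Re}(\xi s)}$ and $\xi\in\mathbb C$. Then
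\begin{equation}
\tilde G_\lambda(\xi,p)=\int\tilde g_\lambda(-\xi,q)\,e^{i\mathrm{Re}(\xi\,p\cdot q)}\,dq\,.
\end{equation}
The right side is a Fourier transform in four real dimensions, evaluated at $\xi p$. The map $p\mapsto\xi p$ has real Jacobian $|\xi|^4$, so Plancherel's theorem gives
\begin{equation}
|\xi|^4\int|\tilde G_\lambda(\xi,p)|^2\,dp=(2\pi)^4\int|\tilde g_\lambda(-\xi,q)|^2\,dq\,.
\end{equation}
On integrating over $\xi$, we find for the Laplacian $\nabla_s^2$ in the $s$ plane that
\begin{equation}
\|\nabla_s^2G_\lambda\|_2=(2\pi)^2\|g_\lambda\|_2\,,\label{eq:H2}
\end{equation}
which is bounded uniformly in $\lambda$. In particular, $G_\lambda(\cdot,p)$ lies in the Sobolev space $H^2(\mathbb R^2)$ for almost every $p$.

The operator $\mathcal A_r$ multiplies the Fourier transform by the average of $\cos[r\,\mathrm{Re}(\xi\zeta)]$ over $|\zeta|<1$. This multiplier lies between $1-r^2|\xi|^2/8$ and $1$, and equals $1-r^2|\xi|^2/8+O(r^4|\xi|^4)$. Hence
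\begin{equation}
\Bigl\|\frac{\mathcal A_rG_\lambda-G_\lambda}{r^2}\Bigr\|_2\leq\frac18\|\nabla_s^2G_\lambda\|_2\,,\qquad\frac{\mathcal A_rG_\lambda-G_\lambda}{r^2}\to\frac18\nabla_s^2G_\lambda\ \text{ in }L^2\,.\label{eq:taylor}
\end{equation}

We now take two limits. First, dividing (\ref{eq:Ir}) by $r^2$ and using $I(r)=O(r^4)$ gives $\int\langle f_\lambda,G_\lambda\rangle d\mu=0$. Both functions are nonnegative. So, for almost every $\lambda$, $G_\lambda$ vanishes almost everywhere on the set where $f_\lambda>0$. The gradient of a weakly differentiable function is zero almost everywhere on any set where the function is constant (Lemma 7.7 of Ref.~\cite{GT}). Applying this fact to $G_\lambda(\cdot,p)$, and then to its first derivatives, shows that $\langle f_\lambda,\nabla_s^2G_\lambda\rangle=0$. Second, dividing (\ref{eq:Ir}) by $r^4$ and using (\ref{eq:H2}), (\ref{eq:taylor}) and dominated convergence, we obtain
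\begin{equation}
\frac{I(r)}{\pi r^4}=\int\Bigl\langle f_\lambda,\frac{\mathcal A_rG_\lambda-G_\lambda}{r^2}\Bigr\rangle d\mu\;\longrightarrow\;\frac18\int\langle f_\lambda,\nabla_s^2G_\lambda\rangle\,d\mu=0\,.
\end{equation}
This proves Lemma 1.

\subsection{Two higher dimensional systems}

Any bipartite amplitude of rank four or more can be reduced locally to the form (\ref{eq:w}).

\medskip\noindent\textbf{Lemma 2.} \emph{Let $M$ be a complex matrix of rank $n\geq4$, and let $U,U'$ be closed balls such that $M^Tx\neq0$ on $U$ and $My\neq0$ on $U'$. Let $F=\int f_\lambda(x)g_\lambda(y)\,d\mu$ on $U\times U'$, with $\mu$ finite and $0\leq f_\lambda,g_\lambda\leq1$. If $F\leq C|x^TMy|^2$ almost everywhere, then the integral of $F$ over the region $|x^TMy|<r$ is $o(r^4)$.}
\medskip

To see this, extend the responses by zero outside the balls. Write $x^TMy=\sum_{k=1}^n\xi_k\upsilon_k$, where the $\xi_k$ are independent linear forms in $x$ and the $\upsilon_k$ are independent linear forms in $y$. At a zero of $x^TMy$ in $U\times U'$, the vectors $\xi$ and $\upsilon$ are both nonzero. They cannot both be supported on the same single index, since the sum vanishes. After relabelling we may therefore assume that $\xi_1\neq0$ and $\upsilon_2\neq0$ at this point. Nearby,
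\begin{equation}
x^TMy=\xi_1\upsilon_2\Bigl(s+t+\sum_{k=3}^np_kq_k\Bigr),\qquad s=\frac{\xi_2}{\xi_1},\quad p_k=\frac{\xi_k}{\xi_1},\quad t=\frac{\upsilon_1}{\upsilon_2},\quad q_k=\frac{\upsilon_k}{\upsilon_2}\,.\label{eq:normal}
\end{equation}
The variables $\xi_1,s,p_3,\dots,p_n$, completed by further linear forms if necessary, are local coordinates for $x$. The same holds for $\upsilon_2,t,q_3,\dots,q_n$ and $y$. On a small product neighborhood, the Jacobians and $|\xi_1\upsilon_2|$ are bounded above and away from zero.

Restrict the responses to this neighborhood, and fix all coordinates except $s,p_3,p_4,t,q_3,q_4$. The terms with $k\geq5$ are then a constant, which we absorb into $s$. Lemma 1 applies for almost every value of the fixed coordinates. The integrals are $O(r^4)$ uniformly in these values, so by dominated convergence the whole neighborhood contributes $o(r^4)$. Finitely many such neighborhoods cover the compact set of zeros in $U\times U'$. For small $r$ they also cover the part of $U\times U'$ where $|x^TMy|<r$. This proves Lemma 2.

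\section{Genuine multipartite Bell nonlocality with qudits}

We now prove Result 1. The different cuts rely on different pairs of sites, so we must first find one region of settings that serves all the pairs at once.

\subsection{Choice of measurement settings}

We use a simple algebraic fact: \emph{if $|\psi\rangle$ is GME, then the polynomial $\Phi$ is irreducible.} Indeed, $\Phi$ is homogeneous of degree one in each vector $x_i$. Its factors are also homogeneous in each $x_i$, so each $x_i$ occurs in exactly one factor. A nontrivial factorization of $\Phi$ would thus factorize $|\psi\rangle$ across a cut. Since irreducible polynomials are prime, it follows that
\begin{equation}
\Phi\text{ divides no product of nonzero polynomials, each of which is independent of some }x_i.\label{eq:prime}
\end{equation}

The state in Result 1 is GME, since a factorization across a cut would give $n_{ij}\leq1$ for all pairs separated by that cut. For every site $i$, choose a derivative $\partial\Phi/\partial x_i^{k}$ that is not identically zero. For every pair with $n_{ij}\geq4$, choose a $4\times4$ minor of $M_{ij}(z)$ that is not identically zero. Let $Q$ be the product of all these polynomials. By (\ref{eq:prime}), $\Phi$ does not divide $Q$. Hilbert's Nullstellensatz then gives a point $x^0$ with
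\begin{equation}
\Phi(x^0)=0\,,\qquad Q(x^0)\neq0\,.
\end{equation}
Choose closed balls $U_i$ centered on $x_i^0$, small enough that $Q$ has no zero in $U=U_1\times\dots\times U_N$. No $U_i$ contains the zero vector, because the derivative chosen at any other site is linear in $x_i$. Hence $P_\psi$ is continuous on $U$, and lies between two positive multiples of $|\Phi|^2$.

The gradient of $\Phi$ is nonzero at $x^0$, so $\Phi$ can be used as one of the local coordinates there. The part of $U$ where $r/2<|\Phi|<r$ therefore has volume at least a constant times $r^2$. This gives the quantum prediction
\begin{equation}
\int_{U\cap\{|\Phi|<r\}}P_\psi\,dx\geq c\,r^4\label{eq:quantum}
\end{equation}
for some $c>0$ and all small $r$.

\subsection{From finite to continuous sets of settings}

If $P_\psi$ lies outside the polytope $R\,\mathcal K(X)$ for some finite $X$, a separating hyperplane gives (\ref{eq:bell}). The bound can be normalized to $1$ because $\mathcal K(X)$ contains zero. We therefore suppose that, for some fixed $R$, $P_\psi$ lies in $R\,\mathcal K(X)$ for every finite product set $X\subset U$, and seek a contradiction.

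We claim that then, almost everywhere on $U$,
\begin{equation}
P_\psi=\sum_SF_S\,,\qquad F_S(x)=\int f(x_S)\,g(x_{\bar S})\,d\mu_S(f,g)\,,\label{eq:cont}
\end{equation}
where the $\mu_S$ have total weight at most $R$. Here $f$ ranges over the set $\mathcal R_S$ of functions in $L^2(\prod_{i\in S}U_i)$ with values in $[0,1]$, and $g$ ranges over $\mathcal R_{\bar S}$. These sets are compact and metrizable in the weak topology.

To prove the claim, divide each $U_i$ into finitely many measurable cells of diameter at most $1/l$, and choose one setting from each cell. Extend the model for these settings so that it is constant on the cells. This gives a representation of type (\ref{eq:cont}) for a step function, and the step functions converge uniformly to $P_\psi$ as $l\to\infty$. By compactness, along a subsequence the measures converge weakly to measures $\mu_S$ on $\mathcal R_S\times\mathcal R_{\bar S}$, of total weight at most $R$.

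Each $f$ has a representative that is jointly measurable in $f$ and $x_S$, namely the upper limit of its averages over balls of radius $1,\frac12,\frac13,\dots$ about $x_S$. The same holds for $g$, so the $F_S$ are well defined. For a test function $h=\prod_ih_i(x_i)$ with $h_i\in L^2(U_i)$, the integral of $fgh$ is a continuous function of $(f,g)$. Thus both sides of (\ref{eq:cont}) have the same integral against every such $h$. These products span a dense subspace of $L^2(U)$, which proves the claim.

\subsection{Failure of the hybrid models}

Every term in (\ref{eq:cont}) is nonnegative. Hence each term separately satisfies $F_S\leq P_\psi\leq C|\Phi|^2$ almost everywhere.

Fix a cut, and choose $i\in S$ and $j\in\bar S$ with $n_{ij}\geq4$. When the other settings $z$ are fixed, $f$ is a function of $x_i$ alone and $g$ is a function of $x_j$ alone. Signaling within the groups has no effect on this statement. Since $Q\neq0$ on $U$, the matrix $M_{ij}(z)$ has rank at least four, and $M_{ij}(z)^Tx_i$ and $M_{ij}(z)x_j$ never vanish. Lemma 2 gives, for almost every $z$,
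\begin{equation}
r^{-4}\int_{|\Phi|<r}F_S\,dx_i\,dx_j\to0\,.
\end{equation}
The left side is bounded uniformly in $z$ and $r$. This is because $F_S\leq Cr^2$ on the region, while $\Phi$ is an affine function of one component of $x_i$ with slope bounded away from zero, so that the region has volume $O(r^2)$. We may therefore integrate over $z$ by dominated convergence. Summing over the finitely many cuts, we find
\begin{equation}
\int_{U\cap\{|\Phi|<r\}}P_\psi\,dx=\sum_S\int_{U\cap\{|\Phi|<r\}}F_S\,dx=o(r^4)\,.
\end{equation}
This contradicts (\ref{eq:quantum}), and completes the proof of Result 1.

\section{Two copies, losses and multi-particle states}

\subsection{Two copies of an arbitrary GME state}

A GME state has $n_{ij}\geq2$ for every pair. This is a form of the lemma of Popescu and Rohrlich \cite{PR,GG}, and it follows quickly from (\ref{eq:prime}). If $M_{ij}(z)$ had rank at most one for all $z$, then
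\begin{equation}
\Phi(x_i,x_j,z)\,\Phi(x_i',x_j',z)=\Phi(x_i,x_j',z)\,\Phi(x_i',x_j,z)\,.
\end{equation}
Fix $x_i'$ and $x_j'$ so that $\Phi(x_i',x_j',z)$ is not identically zero. The left side is then a nonzero multiple of $\Phi$. On the right side, one factor is independent of $x_j$ and the other is independent of $x_i$, contrary to (\ref{eq:prime}).

Now let the observers share two GME states, each observer holding one part of each. Product settings at the other sites leave the pair $(i,j)$ with the tensor product of the two matrices $M_{ij}$. Ranks multiply, so the combined state has $n_{ij}\geq4$ for every pair. Result 1 gives our main conclusion.

\medskip\noindent\textbf{Result 2.} \emph{If $|\psi\rangle$ and $|\chi\rangle$ are GME pure states of $N$ finite-dimensional systems, then $|\psi\rangle\otimes|\chi\rangle$ violates an inequality (\ref{eq:bell}) for every $R$. In particular, two copies of a pure state are Svetlichny nonlocal if and only if the state is GME.}
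\medskip

The converse part is immediate, since a state that factorizes across a cut gives product probabilities across that cut. No communication between the sites, or preliminary distillation, is involved.

For every $N\geq4$ the number two is optimal. Theorem 2 of Ref.~\cite{LSZ} gives, for each such $N$, a GME pure state having a hybrid model across a fixed cut for every finite family of local measurements. For those states it is essential that the two copies be measured jointly. Independent measurements on the copies would be described by two copies of the model.

\subsection{Detection efficiency and communication}

Suppose that each detector works with probability $\eta>0$, independently of the settings and of the other detectors. A failure is recorded as ``no click'', and no trial is discarded. The coincidence probability becomes $\eta^NP_\psi$.

We may also strengthen the hybrid model, by letting the two groups exchange up to $b$ bits, in both directions, after learning their settings. Once all the random variables are fixed, there are at most $2^b$ possible transcripts. The settings that produce a given transcript and a click at every site form a product set across the cut. The coincidence probabilities of this model therefore lie in $2^b\mathcal K(X)$, and obey $\mathcal B\leq2^b$.

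Choosing $R=2^b\eta^{-N}$ gives $\mathcal B(\eta^NP_\psi)>2^b$. Thus \emph{for the states of Results 1 and 2, and for any $\eta>0$ and finite $b$, a finite Bell test excludes all hybrid models supplemented by $b$ bits.} The test depends on $\eta$ and $b$, but the state does not. This differs from the constructions of Refs.~\cite{Massar,Amr}, where low efficiencies or large violations are reached by increasing the dimension. Since the test is finite and the violation is strict, it also works for all density operators sufficiently close to the pure state.

\subsection{Single copies}

Result 1 applies directly to the multi-particle states of Drummond \cite{Drummond} and of Reid and Munro \cite{RM}, and to their extensions to $N$ sites,
\begin{equation}
|\psi_m\rangle\propto\Bigl(\prod_{i=1}^N\hat a_{i+}^\dagger+\prod_{i=1}^N\hat a_{i-}^\dagger\Bigr)^m|0\rangle=\sum_{k=0}^mc_k\,|k,m-k\rangle^{\otimes N}\,.
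\end{equation}
Here each site has $m$ bosons in two modes, and all the $c_k$ are nonzero. Setting all components of the other vectors equal to $1$ makes $M_{ij}$ diagonal, with rank $m+1$. The criterion is therefore met for all $m\geq3$ and all $N$.

Suppose that each boson survives independently with probability $\eta$. A projector in the $m$-boson sector can click only if no boson is lost from that site, so $P_\psi$ is simply multiplied by $\eta^{mN}$. The genuine nonlocality therefore survives any such loss with $\eta>0$. The projectors required are general ones, and we do not claim that they can be realized with polarizers alone.

The criterion is also met by almost all states if every $d_i\geq4$. For fixed nonzero settings at the other sites, a $4\times4$ minor of $M_{ij}$ is a nonzero polynomial in the coefficients of $|\psi\rangle$, and so vanishes only on a set of measure zero. Hence \emph{a Haar-random pure state of $N$ systems, each with at least four levels, is Svetlichny nonlocal with probability one.}

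\section{Hidden variable models for many qutrits}

One might suspect that rank four is needed only because Result 1 asks for arbitrarily large $R$. We now show that at rank three there may be no violation at all.

\medskip\noindent\textbf{Result 3.} \emph{There are constants $c>0$ and $N_0$ such that, for $N\geq N_0$, a Haar-random pure state of $N$ qutrits has a hybrid model for all local measurements, with probability at least $1-\exp(-c\,3^N)$. The model uses a single cut, separating any chosen site from the rest.}
\medskip

Measurements here are arbitrary positive operator-valued measures with finitely many outcomes. The random state is GME, with $n_{ij}=3$ for every pair, with probability one.

Li, Scholin and Zhang proved the corresponding statement for qubits \cite{LSZ}, and we follow their strategy. One shows that nearly uniform ensembles of conditional states admit a local model, and that a random state produces only such ensembles. Their locality lemma is formulated for the Bloch sphere. The extension to qutrits rests on the identity (\ref{eq:identity}) below.

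We separate site 1 from the rest. It suffices to treat rank-one measurements, since others are obtained by merging outcomes. A measurement at site 1 has effects $3c_a|e_a\rangle\langle e_a|$, where the $e_a$ are unit vectors and $\sum_ac_a=1$. For a Hermitian matrix $H$ we write
\begin{equation}
T_H(a)=3c_a\langle e_a|H|e_a\rangle\,.
\end{equation}
For a pure state $u$ we put $\hat u=|u\rangle\langle u|$, and we measure distances by the operator norm $\|\hat u-\hat v\|$. Each choice of settings at the other sites prepares an ensemble $\nu$ of pure states at site 1. All these ensembles have the same mean $\int\hat u\,d\nu$.

Our task is to write $T_{\hat u}(a)\,\nu(du)$ as a positive combination of \emph{local terms} $A(a)B(du)$. By this we mean the following. The function $A\geq0$ depends only on the measurement at site 1, and $\sum_aA(a)$ is independent of that measurement. The measure $B\geq0$ depends only on $\nu$, has a density with respect to $\nu$, and has total weight independent of $\nu$. After normalization, such a combination is a model (\ref{eq:hybrid}). The group produces each outcome with its quantum probability multiplied by the normalized density of $B$ at the corresponding $u$.

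\subsection{A product expansion for three levels}

Consider $w=s+t+pq$, where now $p$ and $q$ are single complex numbers. For an angle $\theta$ and a complex number $\kappa$, define
\begin{equation}
\alpha(s,p)=\mathrm{Re}(e^{-i\theta}s)-\tfrac12|p-\kappa|^2\,,\qquad\alpha'(t,q)=\mathrm{Re}[e^{-i\theta}(t+\kappa q)]-\tfrac12|q|^2\,.
\end{equation}
Expanding the square shows that
\begin{equation}
\alpha+\alpha'=\mathrm{Re}(e^{-i\theta}w)-\tfrac12|e^{-i\theta}(p-\kappa)+q^*|^2\,.
\end{equation}
With $\Theta$ the step function, the integral of $\Theta(\alpha-h)\Theta(\alpha'+h)$ over real $h$ is the positive part $(\alpha+\alpha')_+$. Integrating this over $\kappa$ gives $\pi[\mathrm{Re}(e^{-i\theta}w)]_+^2$, and a final integration over $\theta$ gives $\pi^2|w|^2/2$. Hence
\begin{equation}
|s+t+pq|^2=\frac{2}{\pi^2}\int_0^{2\pi}d\theta\int_{\mathbb C}d\kappa\int_{\mathbb R}dh\;\Theta\bigl(\alpha(s,p)-h\bigr)\,\Theta\bigl(\alpha'(t,q)+h\bigr)\,.\label{eq:identity}
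\end{equation}
If $s,t,p,q$ have modulus at most $2$, only a fixed bounded range of $\kappa$ and $h$ contributes. We thus have a product model of finite total weight, which is exactly what Lemma 1 forbids when $p$ and $q$ have two components. The identity is in the spirit of the Kochen-Specker model for a qubit \cite{KS}. The existence of some such expansion is also to be expected from the two-party threshold of Ref.~\cite{deGois}.

\subsection{Dividing the ensembles into cells}

Let $\sigma$ be the uniform distribution of pure qutrit states. Let $\theta_j$ be a finite continuous partition of unity on these states, with no $\theta_j$ identically zero. We write $\nu(f)=\int f\,d\nu$.

\medskip\noindent\textbf{Lemma 3.} \emph{There is a weak neighborhood $\mathcal N$ of $\sigma$ with the following property. In any family of ensembles in $\mathcal N$ with a common mean, each member can be split as $\nu=\sum_j\nu_j$, with $\nu_j\geq0$ supported in the support of $\theta_j$, so that $\rho_j=\int\hat u\,d\nu_j$ is the same for all members. Moreover, $m_j\equiv\mathrm{Tr}\rho_j\geq\sigma(\theta_j)/2$.}
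\medskip

For Hermitian matrices $K_j$, put $K_j(u)=\langle u|K_j|u\rangle$ and
\begin{equation}
\nu_j(du)=\theta_j(u)\Bigl[1+K_j(u)-\sum_k\theta_k(u)K_k(u)\Bigr]\nu(du)\,.
\end{equation}
These measures sum to $\nu$, and are nonnegative when the $K_j$ are small. We have $\int\hat u\,d\nu_j=\nu(\theta_j\hat u)+(\mathcal L_\nu K)_j$, where the linear map $\mathcal L_\nu$ takes values in the space $\mathcal V$ of tuples with zero sum. Its quadratic form is
\begin{equation}
\sum_j\mathrm{Tr}[K_j(\mathcal L_\nu K)_j]=\frac12\sum_{j,k}\int\theta_j\theta_k\,[K_j(u)-K_k(u)]^2\,d\nu\,.
\end{equation}
For $\nu=\sigma$, this vanishes only if $K_j=K_k$ whenever $\theta_j\theta_k$ is not identically zero. Since the space of states is connected, all the $K_j$ are then equal. So $\mathcal L_\sigma$ is invertible on $\mathcal V$. By continuity, $\mathcal L_\nu$ has a uniformly bounded inverse on $\mathcal V$ for $\nu$ near $\sigma$.

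Fix one member $\nu_0$ of the family, and let $\rho_j=\nu_0(\theta_j\hat u)$. The tuple $\rho_j-\nu(\theta_j\hat u)$ lies in $\mathcal V$, because the means agree, and it is small if $\mathcal N$ is small. Solving for $K$ gives the required splitting. The bound on $m_j=\nu_0(\theta_j)$ also holds for small $\mathcal N$. This proves Lemma 3.

\subsection{Construction of the model}

Let $\epsilon\leq1/100$ be a small constant, to be fixed below. Choose the partition of unity so fine that the support of $\theta_j$, which we call cell $j$, has the following property. There is a state $v_j$ such that all projectors of the cell lie in a simplex of unit-trace Hermitian matrices whose vertices $H_{jl}$ obey
\begin{equation}
\|H_{jl}-\hat v_j\|\leq\epsilon^2\,.\label{eq:simplex}
\end{equation}
The vertices need not be positive. Every state in the cell is then also within $\epsilon^2$ of $v_j$. We assume that all the ensembles lie in the neighborhood $\mathcal N$ of Lemma 3.

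Complete $v_j$ to an orthonormal basis $v_j,v_j^1,v_j^2$, and denote the components of a vector $e$ in this basis by $e^0,e^1,e^2$. The directions nearly orthogonal to cell $j$ form the set $E_j=\{e:|e^0|<\epsilon\}$. We split it into $E_{j1}$, where $|e^1|\geq|e^2|$, and the remainder $E_{j2}$. On $E_{ji}$ we have $|e^i|\geq0.7$.

Each side needs a default response, for use when its hidden variable gives no other instruction. At site 1, let $\Gamma_j=\{e:|e^0|^2\geq1/6\}$, and let $D_j(a)$ be the distribution $c_a$ conditioned on $e_a\in\Gamma_j$. Since $\sum_ac_a|e_a^0|^2=1/3$, the conditioning event has probability at least $1/6$. Hence $D_j(a)\leq6c_a$.

For the group, let $h_{ji}=(4v_j+v_j^i)/\sqrt{17}$, and let $J_{ji}$ be the set of cells $k$ with $\|\hat v_k-\hat h_{ji}\|\leq1/100$. The triangle inequality gives $|\langle e|h_{ji}\rangle|^2\geq1/50$ on both $E_{ji}$ and $\Gamma_j$. Therefore
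\begin{equation}
|\langle e|v_k\rangle|^2\geq1/100\qquad\text{for }e\in E_{ji}\cup\Gamma_j\text{ and }k\in J_{ji}\,.\label{eq:far}
\end{equation}
The set $J_{ji}$ includes every cell that meets the ball of radius $1/200$ about $h_{ji}$. So $m_{ji}\equiv\sum_{k\in J_{ji}}m_k\geq\gamma$, where $\gamma>0$ is half the uniform measure of that ball and is independent of $\epsilon$. The default response of the group is the probability measure $\bar\nu_{ji}=\sum_{k\in J_{ji}}\nu_k/m_{ji}$.

We first reproduce the small probabilities. For $e\in E_{j1}$ and $u$ in cell $j$,
\begin{equation}
\langle e|u\rangle=\epsilon\,e^{1*}u^0\,(s+t+pq)\,,\qquad s=\frac{e^{0*}}{\epsilon e^{1*}},\quad p=\frac{e^{2*}}{e^{1*}},\quad t=\frac{u^1}{\epsilon u^0},\quad q=\frac{u^2}{\epsilon u^0}\,.
\end{equation}
All four variables have modulus at most $2$. The same holds on $E_{j2}$ with the indices $1$ and $2$ exchanged. For each $(j,i)$, the identity (\ref{eq:identity}) thus gives
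\begin{equation}
3|\langle e|u\rangle|^2\,\mathbf 1_{E_{ji}}(e)=\int f_\lambda(e)\,g_\lambda(u)\,d\mu(\lambda)\,,
\end{equation}
where $0\leq f_\lambda,g_\lambda\leq1$, and $f_\lambda$ vanishes outside $E_{ji}$. The total weight $W$ of $\mu$ is an absolute constant times $\epsilon^2$. We append one more value of $\lambda$, of weight $W$, with $f=0$ and $g=1-W^{-1}\int g_\lambda d\mu$. After this addition the total weight is $2W$, and $\int g_\lambda(u)d\mu=W$ throughout the cell.

Now complete each product to a local term:
\begin{align}
A_\lambda(a)&=c_af_\lambda(e_a)+\Bigl[1-\sum_{a'}c_{a'}f_\lambda(e_{a'})\Bigr]D_j(a)\,,\nonumber\\
B_\lambda(du)&=g_\lambda(u)\,\nu_j(du)+[m_j-\nu_j(g_\lambda)]\,\bar\nu_{ji}(du)\,.
\end{align}
Their total weights are $1$ and $m_j$, and $A_\lambda(a)\leq7c_a$. Integrating over $\lambda$ gives
\begin{equation}
\int A_\lambda B_\lambda\,d\mu=L_{ji}(\hat u)\,\nu_j(du)+Y_{ji}\,\bar\nu_{ji}(du)\,,\label{eq:near}
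\end{equation}
where we suppress the argument $a$ and define, for $H$ of unit trace,
\begin{align}
L_{ji}(H)&=\mathbf 1_{E_{ji}}(e_a)\,T_H(a)+\Bigl[W-\sum_{a':\,e_{a'}\in E_{ji}}T_H(a')\Bigr]D_j(a)\,,\\
Y_{ji}&=\int[m_j-\nu_j(g_\lambda)]\,A_\lambda\,d\mu=m_j\int A_\lambda\,d\mu-m_jL_{ji}(\rho_j/m_j)\,.\label{eq:Y}
\end{align}
The last equality holds because $\int g_\lambda(u)A_\lambda d\mu=L_{ji}(\hat u)$ and $L_{ji}$ is affine. It shows that $Y_{ji}$ \emph{does not depend on $\nu$}, although the individual numbers $\nu_j(g_\lambda)$ do. Also, $0\leq Y_{ji}\leq14Wm_jc_a$, the sum of $Y_{ji}$ over $a$ is $Wm_j$, and $Y_{ji}$ vanishes unless $e_a\in E_{ji}\cup\Gamma_j$.

Subtract all the contributions (\ref{eq:near}) from the quantum prediction $T_{\hat u}\,\nu(du)$. The remainder is $\sum_kZ_k(\hat u)\,\nu_k(du)$, where
\begin{equation}
Z_k(H)=[1-\mathbf 1_{E_k}(e_a)]\,T_H(a)-\Bigl[2W-\sum_{a':\,e_{a'}\in E_k}T_H(a')\Bigr]D_k(a)-\sum_{(j,i):\,k\in J_{ji}}\frac{Y_{ji}}{m_{ji}}\,.\label{eq:Z}
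\end{equation}
The function $Z_k$ is affine in $H$ and independent of $\nu$. Its sum over $a$ is independent of $H$ and of the measurement.

We check that $Z_k(H)\geq0$ whenever $\|H-\hat v_k\|\leq\epsilon^2$. The first term is nonnegative, since $\langle e|H|e\rangle\geq|\langle e|v_k\rangle|^2-\epsilon^2\geq0$ outside $E_k$. By (\ref{eq:far}) and the definition of $\Gamma_k$, the other terms vanish unless $|\langle e_a|v_k\rangle|^2\geq1/100$. In that case the first term is at least $3c_a(1/100-\epsilon^2)$. The sum over $a'$ has modulus at most $6\epsilon^2$, and $\sum_jm_j=1$, so the other terms have total modulus at most
\begin{equation}
\bigl[6(2W+6\epsilon^2)+28W/\gamma\bigr]c_a\,.
\end{equation}
This is an absolute constant times $\epsilon^2c_a$. We now fix $\epsilon$ so small that the first term dominates.

Finally, write $\hat u=\sum_l\ell_{kl}(\hat u)H_{kl}$ on cell $k$, where the $\ell_{kl}\geq0$ are the affine barycentric coordinates of the simplex (\ref{eq:simplex}). Then
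\begin{equation}
Z_k(\hat u)\,\nu_k(du)=\sum_lZ_k(H_{kl})\;\ell_{kl}(\hat u)\,\nu_k(du)\,.
\end{equation}
Each summand is a local term, since $Z_k(H_{kl})\geq0$ and the measure $\ell_{kl}\nu_k$ has the fixed total weight $m_k\ell_{kl}(\rho_k/m_k)$. We have shown that \emph{a hybrid model exists whenever all the ensembles at site 1 lie in one fixed weak neighborhood $\mathcal N$ of $\sigma$.} This neighborhood does not depend on $N$.

\subsection{Random states of many qutrits}

It remains to show that a random state produces only ensembles in $\mathcal N$. Near-uniformity for a fixed measurement basis is known \cite{Cotler}. We pass to all settings by a counting argument, as in Refs.~\cite{GFE,LSZ}.

There are finitely many smooth functions $f$, each with $\sigma(f)=0$, such that the conditions $|\nu(f)|\leq1$ together imply $\nu\in\mathcal N$. Fix one of them. For $\chi\in\mathbb C^3$ let $F(\chi)=|\chi|^2f(\chi/|\chi|)$, with $F(0)=0$. By homogeneity, $|\nabla F|\leq L|\chi|$ for some $L\geq1$.

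The weights of a rank-one qutrit measurement obey nine linear constraints. It is therefore a convex combination of rank-one measurements with at most nine outcomes. Since $\nu(f)$ is affine in the weights at each site, we need only bound it for these. They are described by $9\times3$ isometries $V_2,\dots,V_N$, and
\begin{equation}
\nu(f)=\sum_yF(\chi_y)\,,\qquad\sum_y|\chi_y\rangle|y\rangle=(1\otimes V_2\otimes\dots\otimes V_N)|\psi\rangle\,,\label{eq:nuf}
\end{equation}
where $y$ runs over the outcome strings. We extend (\ref{eq:nuf}) to all matrices with $\|V_i\|\leq1$. The expression is $L$-Lipschitz in $|\psi\rangle$, and in each $V_i$. Its Haar average is zero, by invariance under unitaries at site 1.

L\'evy's lemma states that an $L$-Lipschitz function on the unit sphere of $\mathbb C^D$ deviates from its mean by more than $\delta$ with probability at most $2\exp(-c_0D\delta^2/L^2)$, for an absolute constant $c_0>0$ \cite{HLW}. We take $D=3^N$ and $\delta=1/2$. The unit ball of $9\times3$ complex matrices has real dimension $54$, and so has a net of spacing $1/(2LN)$ with at most $(6LN)^{54}$ points. Replacing every $V_i$ by a net point changes (\ref{eq:nuf}) by at most $1/2$. Hence
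\begin{equation}
\Pr\bigl[\,|\nu(f)|>1\text{ for some settings}\,\bigr]\leq2\,(6LN)^{54N}\exp\bigl(-c_0\,3^N/4L^2\bigr)\,.
\end{equation}
Summing over the finitely many functions $f$, and over the $N$ choices of the separated site, completes the proof of Result 3.

\section{Conclusions}

We have shown that genuine multipartite entanglement of a pure state always leads to genuine multipartite Bell nonlocality in Svetlichny's sense, provided that two copies are available. The number of copies does not grow with the number of sites or with the weakness of the entanglement, and by Ref.~\cite{LSZ} it cannot be reduced for any $N\geq4$. The conclusion is unchanged by any nonzero detection efficiency, or by any fixed number of bits exchanged between the groups.

For a single copy, the behavior of a typical large system is decided by the number of levels at each site. As $N\to\infty$, the probability that a random pure state is Svetlichny nonlocal tends to zero for qubits \cite{LSZ} and, as shown here, for qutrits. For four or more levels it equals one, for every $N$.

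These are statements of principle. The inequalities (\ref{eq:bell}) are obtained by compactness, and we have not bounded the number of settings or the tolerance to noise other than loss. In particular, a large value of $R$ does not imply robustness against dark counts or imprecise settings. We have also not decided whether one copy always suffices for $N=3$. An explicit inequality for two copies of a W state, or of a weakly entangled GHZ state, would be a useful step toward an experiment.

\end{document}
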